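\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tb}{\widetilde{B}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\boldsymbol{e}}

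\title[Mesoscopic CLT for the free sum of matrices]
{A short proof of the mesoscopic central limit theorem\\ for the free sum of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=A+UBU^*$, with $A$, $B$ deterministic and $U$ Haar distributed on the unitary or the orthogonal group. Bao, Schnelli and Xu proved that the mesoscopic linear eigenvalue statistics of $H$ in the regular bulk are asymptotically Gaussian with a universal variance. We give a short proof of their theorem in which the only probabilistic tool is integration by parts on the group. No decomposition of the Haar measure and no concentration inequality is used, and no local law is quoted: the one we need is derived from the same integration by parts. The proof treats both symmetry classes together, covers every scale $\eta_0\to0$ with $N\eta_0\to\infty$, and removes the non-degeneracy condition on the derivative of the Stieltjes transform.
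\end{abstract}

\maketitle

\section{Introduction}

Voiculescu~\cite{Voi} discovered that conjugation by a Haar unitary $U$ makes two large deterministic Hermitian matrices $A$ and $B$ asymptotically free. As a consequence, the eigenvalues $(\lambda_i)_{i=1}^N$ of the \emph{free sum} $H=A+UBU^*$ are asymptotically distributed according to the free additive convolution $\mu_A\boxplus\mu_B$ of the two spectral measures. For a fixed analytic test function $g$, the fluctuations of $\sum_i g(\lambda_i)$ are of order one and Gaussian, with a variance that depends on $\mu_A$ and $\mu_B$; see~\cite{CMSS,PS}.

This dependence disappears on mesoscopic scales. Bao, Schnelli and Xu~\cite{BSX} showed that, for $E_0$ in the regular bulk, $g\in C_c^2(\R)$ and $N^{-1+c}\le\eta_0\le N^{-c}$, the statistic
\begin{equation}\label{statistic}
S(g):=\sum_{i=1}^N g\Big(\frac{\lambda_i-E_0}{\eta_0}\Big)-N\int_\R g\Big(\frac{x-E_0}{\eta_0}\Big)\,\dd\mu_A\boxplus\mu_B(x)
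\end{equation}
has the same Gaussian limit as for Wigner matrices, provided that the derivative of the limiting Stieltjes transform does not vanish at $E_0$. To our knowledge theirs is the only proof available. It starts from the local laws of Bao, Erd\H{o}s and Schnelli~\cite{BES1,BES2} for the Green function $G(z)=(H-z)^{-1}$. Its main step is a further, entrywise local law for the two-point function $G(z_2)UBU^*G(z_1)$. All these laws are obtained by splitting off one column of $U$, replacing it with a Gaussian vector, and controlling a system of auxiliary quadratic forms with high probability.

Here we give a proof that needs none of this. The main observation is that the two-point function enters the problem only through the expectation of a trace against one bounded weight, the exponential in the characteristic function. It therefore does not have to be shown to concentrate. The expectation satisfies a Ward identity, that is, an identity expressing the invariance of the Haar measure, and the term in which the derivative falls on the weight is negligible by a trivial norm bound. What remains is a single linear relation, \eqref{relation} below, which determines the limit together with the resolvent identity. The second observation is that the averaged local law also follows from a Ward identity, if one takes a power of the error as the weight. The resulting estimate has no $N^\epsilon$ loss, so that general test functions can be reached by a soft approximation. Apart from textbook facts and the analytic description of $\boxplus$, we quote one result, the deterministic stability of the subordination equations from~\cite{BES0}.

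Several elements of the argument have earlier sources. The characteristic function method is taken from~\cite{LP,Shch,LS}. Its combination with Ward identities for $H$ and $U^*HU$, and the computation in Section~\ref{sec_derivative}, follow~\cite{BSX}. Ward identities and approximate subordination functions for the free sum go back to Pastur and Vasilchuk~\cite{PV}; see also~\cite{Kargin,BES1}. Recursive moment estimates were used for local laws in~\cite{LeeS,BES2}, and Bourgade, Mody and Pain~\cite{BMP} obtained a local law without loss for $\beta$-ensembles from loop equations. The continuity argument in $\Im z$ is a variant of the one in~\cite{ESY}. For matrices with independent entries, it is a known strategy to derive an equation for two-point functions by integration by parts and to treat its unstable direction separately; see~\cite{CES,LLS,Riabov}. For mesoscopic central limit theorems in other models we refer to~\cite{HK,LS} and to the recent paper~\cite{EL} with its bibliography.

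Section~\ref{sec_results} contains the statements and an outline, and Section~\ref{sec_prelim} the tools. In Section~\ref{sec_clt} we prove the central limit theorem, using an estimate on the two-point function and the local law. These two are proved in Sections~\ref{sec_two} and~\ref{sec_local}.

We write $\av{X}:=N^{-1}\Tr X$ for the normalized trace and $\|X\|$ for the operator norm of a matrix. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $O_{L^p}(x)$ denotes a random variable whose $L^p$ norm is at most $Cx$. Positive constants $c$, $C$ do not depend on $N$, which is always assumed to be large. The open upper half-plane is $\C^+$.

\section{Main results}\label{sec_results}

\subsection{Setup}
Let $A\equiv A_N$ and $B\equiv B_N$ be deterministic real diagonal $N\times N$ matrices with empirical spectral measures $\mu_A$ and $\mu_B$. Let $U$ be Haar distributed on $U(N)$ (the case $\bb=2$) or on $O(N)$ (the case $\bb=1$), and set
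\[
\tb:=UBU^*,\qquad H:=A+\tb,\qquad G(z):=(H-z)^{-1},\qquad m_N(z):=\av{G(z)}.
\]

\begin{assumption}\label{assumption}
We have $\|A\|,\|B\|\le M$ for a constant $M$. The measures $\mu_A$ and $\mu_B$ converge weakly to probability measures $\mu_\alpha$ and $\mu_\beta$. Neither limit is a point mass, and the support of at least one of them has more than two points.
\end{assumption}

For a probability measure $\mu$ on $\R$, put $m_\mu(z):=\int(x-z)^{-1}\dd\mu(x)$ and $F_\mu:=-1/m_\mu$. We abbreviate $m:=m_{\mu_A\boxplus\mu_B}$, $F_A:=F_{\mu_A}$ and $F_B:=F_{\mu_B}$. By~\cite{BB,CG} there are analytic \emph{subordination functions} $\omega_A,\omega_B:\C^+\to\C^+$ such that $\Im\omega_A(z),\Im\omega_B(z)\ge\Im z$ and
\begin{equation}\label{subordination}
F_A(\omega_B(z))=F_B(\omega_A(z))=\omega_A(z)+\omega_B(z)-z=-\frac1{m(z)}.
\end{equation}
They are extended to the lower half-plane by $\omega(\bar z)=\overline{\omega(z)}$. As in~\cite{BES0,BSX}, the \emph{regular bulk} $\mathcal B$ is the open set of $x\in\R$ at which the density of $\mu_\alpha\boxplus\mu_\beta$ is positive and $F_{\mu_\alpha\boxplus\mu_\beta}(x+\ii0)\neq0$.

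\subsection{Main results}
Fix $E_0\in\mathcal B$ and a sequence $\eta_0\equiv\eta_0(N)>0$ with
\begin{equation}\label{scales}
\eta_0\to0,\qquad N\eta_0\to\infty.
\end{equation}
We first consider superpositions of the rescaled resolvent traces
\[
\xi(w):=N\eta_0\big(m_N(z)-m(z)\big),\qquad z=E_0+\eta_0w,\qquad w\in\C\setminus\R.
\]
Let $\nu$ be a finite complex measure, independent of $N$, with compact support in $\C\setminus\R$. We assume that the image of $\nu$ under $w\mapsto\bar w$ is $\bar\nu$, so that $S_\nu:=\int\xi\,\dd\nu$ is real. Define
\[
e(\lambda):=\exp(\ii\lambda S_\nu),\qquad \phi(\lambda):=\E\, e(\lambda),\qquad\lambda\in\R.
\]

\begin{proposition}\label{prop_char}
Under Assumption~\ref{assumption} and~\eqref{scales}, we have $\phi(\lambda)\to\exp(-\lambda^2V(\nu)/2)$ for each $\lambda\in\R$, where
\begin{equation}\label{kernel}
V(\nu):=\frac2{\bb}\iint\mathcal K(w_1,w_2)\,\dd\nu(w_1)\dd\nu(w_2),\qquad
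\mathcal K(w_1,w_2):=-\frac{\one(\Im w_1\Im w_2<0)}{(w_1-w_2)^2}.
\end{equation}
\end{proposition}

\begin{theorem}[Mesoscopic CLT in the regular bulk]\label{thm_main}
Suppose that Assumption~\ref{assumption} and~\eqref{scales} hold, and let $g\in C_c^2(\R)$ be real-valued. Then the statistic $S(g)$ in~\eqref{statistic} converges in distribution to a centered Gaussian variable with variance
\begin{equation}\label{variance}
\frac1{2\bb\pi^2}\int_\R\int_\R\frac{(g(x_1)-g(x_2))^2}{(x_1-x_2)^2}\,\dd x_1\dd x_2=\frac1{\bb\pi}\int_\R|t|\,|\widehat g(t)|^2\,\dd t,
\end{equation}
where $\widehat g(t):=(2\pi)^{-1/2}\int g(x)\ee^{-\ii tx}\dd x$.
\end{theorem}

\begin{remark}
The main theorem of~\cite{BSX} is this statement under the additional hypotheses $N^{-1+c}\le\eta_0\le N^{-c}$ and $m'_{\mu_\alpha\boxplus\mu_\beta}(E_0+\ii0)\ne0$. The intermediate propositions of~\cite{BSX} also contain explicit error rates, which we do not pursue.
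\end{remark}

\subsection{Outline of proof}
Since $\phi'(\lambda)=\ii\int\E[e(\lambda)\xi(w)]\,\dd\nu(w)$, we have to compute $\E[e(\lambda)\xi(w)]$. Up to quadratic errors, $m_N-m$ is a linear combination of two quantities to which a Ward identity applies (Lemma~\ref{lem_linear}). That identity produces weighted expectations of traces $\av{G(z_1)WG(z_2)W'}$ with $W,W'$ diagonal. A second Ward identity reduces these to the case $W'=I$, where the resolvent identity leaves a single Green function (Section~\ref{sec_two}). The outcome is the equation $\phi'=-\lambda V(\nu)\phi+o(1)$. The errors are controlled by the local law (Theorem~\ref{thm_local}), which also shows that $S(g)$ is close in $L^2$ to a statistic of the form $S_\nu$.

\section{Preliminaries}\label{sec_prelim}

Multiplying $A$, $B$, $E_0$ and $\eta_0$ by a common positive constant changes neither $\xi$ nor $S(g)$. We therefore assume $M=1/2$. We fix a compact interval $\mathcal I\subset\mathcal B$ with $E_0$ in its interior, and write $z=E+\ii\eta$.

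\subsection{Properties of the subordination functions}
Define
\[
P\equiv P(z):=(A-\omega_B(z))^{-1},\qquad Q\equiv Q(z):=(\tb-\omega_A(z))^{-1}.
\]
Then~\eqref{subordination} and its derivative read
\begin{gather}
\av P=\av Q=m,\qquad P^{-1}+Q^{-1}=G^{-1}+\frac1m,\label{PQ}\\
\omega_B'\av{P^2}=\omega_A'\av{Q^2}=m',\qquad \omega_A'+\omega_B'=1+\frac{m'}{m^2}.\label{derivatives}
\end{gather}
Put $p:=F_A'(\omega_B)=\av{P^2}/m^2$ and $q:=F_B'(\omega_A)=\av{Q^2}/m^2$. The Jacobian determinant of the system~\eqref{subordination} is
\begin{equation}\label{Delta}
\Delta:=1-(p-1)(q-1)=p+q-pq.
\end{equation}
The following deterministic result is Lemma~5.1 and Corollary~5.2 of~\cite{BES0}, restated as Lemma~3.1 in~\cite{BES2}. There the bound on $\Delta$ is expressed as a bound on the inverse of the Jacobian matrix.

\begin{lemma}[\cite{BES0}]\label{lem_stability}
Under Assumption~\ref{assumption} there is $c_0\in(0,1/2)$ such that, for large $N$, $E\in\mathcal I$ and $0<\eta\le1$,
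\begin{equation}\label{stability}
\Im\omega_A(z)\ge c_0,\qquad\Im\omega_B(z)\ge c_0,\qquad|\Delta(z)|\ge c_0.
\end{equation}
\end{lemma}

Recall the Nevanlinna representation (see e.g.~\cite{Maassen})
\begin{equation}\label{nevanlinna}
F_A(\omega)=\omega-\av A+\int_\R\frac{\dd\sigma_A(x)}{x-\omega},\qquad \sigma_A\ge0,\qquad \sigma_A(\R)=\av{A^2}-\av A^2\le\frac14,
\end{equation}
and its analogue for $B$. It gives $|p-1|,|q-1|\le1/4$ for $\eta\ge1$, so~\eqref{stability} holds for all $\eta>0$. By~\eqref{subordination} we have $\omega_A-z=F_A(\omega_B)-\omega_B$, hence $\omega_A'=1+(p-1)\omega_B'$, and likewise $\omega_B'=1+(q-1)\omega_A'$. Therefore, for $E\in\mathcal I$ and all $\eta>0$,
\begin{equation}\label{bounds}
|\omega_A-z|+|\omega_B-z|+|p|+|q|+|\omega_A'|+|\omega_B'|\le C,\qquad\|P\|\le 1/c_0,\qquad\Im(-1/m)\ge c_0.
\end{equation}
If moreover $\eta\le1$, then $\|P^{-1}\|\le C$ and $c\le\Im m\le|m|\le C$. These bounds will be used without further mention.

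The matrix $U^*HU=B+U^*AU$ has the same eigenvalues as $H$, and the same form with $A$ and $B$ exchanged. Thus each statement below has a \emph{mirror} statement, in which
\[
A,\ \tb,\ \omega_B,\ \omega_A,\ P\qquad\text{are replaced by}\qquad \tb,\ A,\ \omega_A,\ \omega_B,\ Q,
\]
and a diagonal matrix $W$ is replaced by $UWU^*$. The quantities $G$, $m$, $\Delta$ and $e(\lambda)$ remain unchanged.

\subsection{Invariance of Haar measure: Ward identities}
For $X$ in the Lie algebra of the group and a smooth function $\Phi$ of $U$, let $\partial_X\Phi:=\frac{\dd}{\dd t}\big|_{t=0}\Phi(\ee^{tX}U)$. We extend this definition complex linearly, to all matrices $X$ if $\bb=2$ and to all antisymmetric ones if $\bb=1$. Then
\[
\E\,\partial_X\Phi=0,\qquad\partial_XG=-G[X,\tb]G.
\]
For scalar $\Phi$, let $\nabla\Phi$ be the unique matrix, antisymmetric if $\bb=1$, such that $\partial_X\Phi=\Tr(X\nabla\Phi)$ for all such $X$. For deterministic diagonal $W$ we have
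\begin{equation}\label{gradient}
\nabla\Tr(GW)=-[\tb,GWG].
\end{equation}
Finally, set $\kappa:=2/\bb-1\in\{0,1\}$ and, for matrices $Y$ and $Z$,
\[
\{Y,Z\}:=\av Y\av{\tb Z}-\av{Y\tb}\av Z.
\]
This bracket does not change when a scalar is added to $\tb$. In particular, \emph{we may replace $\tb$ in it by $G(z)^{-1}-(A-\omega)$, for any $z$ and $\omega$.}

\begin{lemma}\label{lem_ward}
Let $W,W'$ be deterministic diagonal matrices and $\Phi$ a smooth scalar function of $U$. Write $G_j:=G(z_j)$ and $K:=G_1WG_2$. Then
\begin{align}
\E\big[\Phi\,\{G,GW\}\big]&=\frac2{\bb N}\E\av{GW\nabla\Phi}-\frac\kappa N\E\big[\Phi\av{GW[\tb,G]}\big],\label{ward1}\\
\E\big[\Phi\,\big(\{G_1,KW'\}+\{K,G_2W'\}\big)\big]&=\frac2{\bb N}\E\av{KW'\nabla\Phi}-\frac\kappa N\E\big[\Phi\av{KW'[\tb,G_1]+G_2W'[\tb,K^T]}\big].\label{ward2}
\end{align}
\end{lemma}

\begin{proof}
Let $X_{ij}:=\be_i\be_j^*-\kappa\be_j\be_i^*$, where $(\be_i)$ is the standard basis. For any $Y$ and $Z$ we have $\sum_{i,j}(YX_{ij}Z)_{ij}=\Tr Y\Tr Z-\kappa\Tr(Y^TZ)$. Since $\tb$ is symmetric when $\kappa=1$, it follows that
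\[
\frac1{N^2}\sum_{i,j}\big(Y[X_{ij},\tb]Z\big)_{ij}=\{Y,Z\}+\frac\kappa N\av{Z[\tb,Y^T]}.
\]
Moreover, $N^{-2}\sum_{i,j}Z_{ij}\partial_{X_{ij}}\Phi=\frac2{\bb N}\av{Z\nabla\Phi}$. Now expand $N^{-2}\sum_{i,j}\E\,\partial_{X_{ij}}(\Phi Z_{ij})=0$ by the Leibniz rule, for $Z=GW$ and for $Z=G_1WG_2W'$, and use that $G^T=G$ when $\kappa=1$.
\end{proof}

The right sides will be estimated by the Cauchy--Schwarz inequality. As $\av{GG^*}=\Im m_N/\eta$, it gives, for arbitrary matrices $Y$ and $Z$,
\begin{equation}\label{CS}
|\av{G_1YG_2Z}|\le\|Y\|\,\|Z\|\,\Big|\frac{m_N(z_1)\,m_N(z_2)}{\Im z_1\Im z_2}\Big|^{1/2}.
\end{equation}
A third resolvent is absorbed into $Y$ or $Z$ using $\|G\|\le1/|\eta|$.

\subsection{Local law for the Green function}
The next result is proved in Section~\ref{sec_local}, using only the two preceding subsections. With an additional factor $N^\epsilon$, and with high probability, it is Theorem~2.4 of~\cite{BES2}.

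\begin{theorem}\label{thm_local}
Under Assumption~\ref{assumption}, for every deterministic diagonal $W$, $E\in\mathcal I$ and $0<|\eta|\le1$,
\begin{equation}\label{local}
\big\|\av{W(G(z)-P(z))}\big\|_2\le\frac{C\|W\|}{N|\eta|}.
\end{equation}
In particular, $\|\xi(w)\|_2\le C/|\Im w|$, uniformly for $w$ in a bounded subset of $\C\setminus\R$.
\end{theorem}

\section{Proof of Proposition~\ref{prop_char} and Theorem~\ref{thm_main}}\label{sec_clt}

In Sections~\ref{sec_derivative}, \ref{sec_proof_prop} and~\ref{sec_two} we write $z_j:=E_0+\eta_0w_j$, $G_j:=G(z_j)$, $P_j:=P(z_j)$, $m_j:=m(z_j)$, and so on. There, constants may depend on $\lambda$, $\nu$ and, locally uniformly, on $w_j\in\C\setminus\R$.

\subsection{Characteristic function and its derivative}\label{sec_derivative}
Let $\Upsilon_A:=\{G,GP\}$, and let $\Upsilon_B$ be its mirror image.

\begin{lemma}\label{lem_linear}
For $E\in\mathcal I$ and $0<|\eta|\le1$,
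\[
\omega_B'\Upsilon_A+\omega_A'\Upsilon_B=-m\,(m_N-m)+O_{L^1}\big((N\eta)^{-2}\big).
\]
\end{lemma}

\begin{proof}
Put $u_A:=\av{I-P^{-1}G}$ and $u_B:=\av{I-Q^{-1}G}$. By~\eqref{local}, the quantities $u_A$, $m_N-m$ and $\av{GP}-\av{P^2}$ are $O_{L^2}(1/(N|\eta|))$. Replacing $\tb$ by $G^{-1}-P^{-1}$ in the bracket, we find
\[
\Upsilon_A=m_N(m-m_N)-u_A\av{GP}=-m(m_N-m)-u_A\av{P^2}+O_{L^1}\big((N\eta)^{-2}\big).
\]
Multiply by $\omega_B'$ and add the mirror identity. By~\eqref{derivatives}, the main terms sum to
\[
-m\Big(1+\frac{m'}{m^2}\Big)(m_N-m)-m'(u_A+u_B),
\]
and $u_A+u_B=-(m_N-m)/m$ by~\eqref{PQ}.
\end{proof}

Fix $\lambda$ and $w_1$. By~\eqref{gradient} and $\partial_{w_2}G_2=\eta_0G_2^2$,
\begin{equation}\label{grad_e}
\nabla e(\lambda)=-\ii\lambda\,e(\lambda)\int\partial_{w_2}[\tb,G_2]\,\dd\nu(w_2),\qquad\text{and hence}\qquad\|\nabla e(\lambda)\|\le \frac C{\eta_0}.
\end{equation}
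Introduce the analytic function of $w_2\in\C\setminus\R$
\[
J_A(w_2):=\eta_0\,\E\big[e(\lambda)\av{G_1P_1[\tb,G_2]}\big].
\]
The Ward identity~\eqref{ward1} with $z=z_1$, $W=P_1$ and $\Phi=e(\lambda)$ becomes
\[
N\eta_0\,\E\big[e(\lambda)\Upsilon_A(z_1)\big]=-\frac{2\ii\lambda}{\bb}\int J_A'(w_2)\,\dd\nu(w_2)-\kappa J_A(w_1).
\]
Let $J_B$ be the mirror image of $J_A$ and set $J:=\big(\omega_B'(z_1)J_A+\omega_A'(z_1)J_B\big)/m_1$. Lemma~\ref{lem_linear} then yields
\begin{equation}\label{stein}
\E\big[e(\lambda)\xi(w_1)\big]=\frac{2\ii\lambda}{\bb}\int J'(w_2)\,\dd\nu(w_2)+\kappa J(w_1)+O\Big(\frac1{N\eta_0}\Big).
\end{equation}
The function $J$ is identified by the following proposition, which is proved in Section~\ref{sec_two}.

\begin{proposition}\label{prop_two}
For fixed $\lambda\in\R$ and fixed distinct $w_1,w_2\in\C\setminus\R$,
\begin{equation}\label{J_limit}
J(w_2)+\phi(\lambda)\,\frac{\one(\Im w_1\Im w_2<0)}{w_1-w_2}\longrightarrow0.
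\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop_char}}\label{sec_proof_prop}
The left side of~\eqref{J_limit} is analytic in $w_2\in\C\setminus\R$. By~\eqref{CS} and~\eqref{local} it is locally bounded, uniformly in $N$. By Vitali's theorem it tends to zero locally uniformly, together with its derivative. Hence $J(w_1)\to0$, and $J'(w_2)=\phi(\lambda)\mathcal K(w_1,w_2)+o(1)$ uniformly on the support of $\nu$. So~\eqref{stein} gives
\[
\E\big[e(\lambda)\xi(w_1)\big]=\frac{2\ii\lambda}{\bb}\,\phi(\lambda)\int\mathcal K(w_1,w_2)\,\dd\nu(w_2)+o(1).
\]
By Theorem~\ref{thm_local}, the error is bounded uniformly in $N$, in $w_1$ in the support of $\nu$, and in $\lambda$ in a compact set. We may thus use dominated convergence twice. Integrating against $\ii\,\dd\nu(w_1)$ gives $\phi'(\lambda)=-\lambda V(\nu)\phi(\lambda)+o(1)$. Integrating the derivative of $\ee^{\lambda^2V(\nu)/2}\phi(\lambda)$ from $0$ to $\lambda$ then gives the claim.\qed

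\subsection{Proof of Theorem~\ref{thm_main}}
Let $\psi\in C_c^\infty(\R)$ be real and even, with $\psi=1$ on $[-1,1]$, and put $\tilde g(x+\ii y):=(g(x)+\ii yg'(x))\psi(y)$. The function $\bar\partial\tilde g$ has compact support, and $|\bar\partial\tilde g(w)|\le C|\Im w|$. The Helffer--Sj\"ostrand formula $g(x)=\frac1\pi\int_\C(x-w)^{-1}\bar\partial\tilde g(w)\,\dd^2w$ shows that
\[
S(g)=\frac1\pi\int_\C\bar\partial\tilde g(w)\,\xi(w)\,\dd^2w.
\]
For $0<\epsilon<1$ define $\dd\nu_\epsilon:=\pi^{-1}\one(|\Im w|\ge\epsilon)\,\bar\partial\tilde g(w)\,\dd^2w$. Proposition~\ref{prop_char} applies to $\nu_\epsilon$, and Theorem~\ref{thm_local} gives $\|S(g)-S_{\nu_\epsilon}\|_2\le C\epsilon$. Therefore
\begin{equation}\label{approx}
\limsup_{N\to\infty}\big|\E\,\ee^{\ii\lambda S(g)}-\ee^{-\lambda^2V(\nu_\epsilon)/2}\big|\le C|\lambda|\epsilon.
\end{equation}
It remains to compute $V(\nu_\epsilon)$. If $\Im w_1>0>\Im w_2$, then $\mathcal K(w_1,w_2)=\int_0^\infty t\,\ee^{\ii t(w_1-w_2)}\dd t$. By Stokes' theorem and an integration by parts,
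\[
\int_{\C^+}\ee^{\ii tw}\,\dd\nu_\epsilon(w)=\frac1{2\pi\ii}\int_\R\tilde g(x+\ii\epsilon)\,\ee^{\ii t(x+\ii\epsilon)}\dd x=\frac{(1+\epsilon t)\ee^{-\epsilon t}}{\ii\sqrt{2\pi}}\,\widehat g(-t).
\]
Using the symmetries of $\mathcal K$ and $\nu_\epsilon$, we get
\[
V(\nu_\epsilon)=\frac4{\bb}\int_0^\infty t\,\Big|\int_{\C^+}\ee^{\ii tw}\dd\nu_\epsilon(w)\Big|^2\dd t=\frac2{\bb\pi}\int_0^\infty t\,(1+\epsilon t)^2\ee^{-2\epsilon t}|\widehat g(t)|^2\,\dd t.
\]
As $\epsilon\to0$, this tends to the right side of~\eqref{variance}. The two sides of~\eqref{variance} agree by Plancherel's theorem. Letting $\epsilon\to0$ in~\eqref{approx} and applying L\'evy's continuity theorem completes the proof.\qed

\section{Proof of Proposition~\ref{prop_two}}\label{sec_two}

In this section $W$ and $W'$ denote deterministic diagonal matrices whose norms are bounded uniformly in $N$. We set $K:=G_1WG_2$, $\theta:=1/(N\eta_0)$, and
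\[
T(W,W'):=\eta_0\,\E\big[e(\lambda)\av{G_1WG_2W'}\big].
\]
By~\eqref{local} and~\eqref{CS},
\begin{equation}\label{apriori}
\av{G_jW}=\av{P_jW}+O_{L^2}(\theta)=O_{L^2}(1),\qquad\eta_0\av{KW'}=O_{L^2}(1).
\end{equation}
In particular $T$ is bounded. Since $[\tb,G_2]=-[A,G_2]=G_2P_1^{-1}-P_1^{-1}G_2$, the quantity to be computed is
\begin{equation}\label{J_T}
J_A(w_2)=T(P_1,P_1^{-1})-T(I,I).
\end{equation}
The resolvent identity $\eta_0G_1G_2=(G_1-G_2)/(w_1-w_2)$ and~\eqref{apriori} give
\begin{equation}\label{T_one}
T(W,I)=T(I,W)=\phi(\lambda)\,\frac{\av{W(P_1-P_2)}}{w_1-w_2}+o(1).
\end{equation}

\begin{lemma}\label{lem_relation}
We have
\begin{equation}\label{relation}
m_1\,T(W,W')=\av{P_1P_2W'}\,T(W,P_2^{-1})+O(\eta_0+\theta).
\end{equation}
\end{lemma}

\begin{proof}
Take $\Phi=e(\lambda)$ in~\eqref{ward2} and multiply by $\eta_0$. By~\eqref{CS} and~\eqref{grad_e}, all traces on the right side of~\eqref{ward2} are $O_{L^1}(\eta_0^{-2})$, so that side becomes $O(\theta)$. On the left side, replace $\tb$ by $G_1^{-1}-P_1^{-1}$ in the first bracket and by $G_2^{-1}-P_2^{-1}$ in the second:
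\begin{align*}
\{G_1,KW'\}&=\av{G_1}\big(\av{WG_2W'}-\av{KW'P_1^{-1}}\big)-\av{I-G_1P_1^{-1}}\av{KW'},\\
\{K,G_2W'\}&=\av K\av{(I-P_2^{-1}G_2)W'}-\big(\av{G_1W}-\av{KP_2^{-1}}\big)\av{G_2W'}.
\end{align*}
By~\eqref{apriori}, the factors $\av{I-G_1P_1^{-1}}$ and $\av{(I-P_2^{-1}G_2)W'}$ are $O_{L^2}(\theta)$, and the two products that do not contain $K$ are $O_{L^1}(1)$. Hence
\[
\eta_0\big(\{G_1,KW'\}+\{K,G_2W'\}\big)=-m_1\eta_0\av{KW'P_1^{-1}}+\av{P_2W'}\,\eta_0\av{KP_2^{-1}}+O_{L^1}(\eta_0+\theta).
\]
Taking the expectation against $e(\lambda)$ and replacing $W'$ by $W'P_1$, we obtain~\eqref{relation}.
\end{proof}

\noindent\textbf{Case 1: $w_1$ and $w_2$ lie in different half-planes.}
Here $|m_1-m_2|\ge c$, so that
\[
L:=\av{P_1P_2}=\frac{m_1-m_2}{\omega_B(z_1)-\omega_B(z_2)}
\]
satisfies $|L|\ge c$. Apply~\eqref{relation} with $W=P_1$, once for $W'=P_1^{-1}$ and once for $W'=I$. Eliminating $T(P_1,P_2^{-1})$ gives $T(P_1,P_1^{-1})=\frac{m_2}{L}T(P_1,I)+o(1)$. By~\eqref{J_T} and~\eqref{T_one},
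\[
(w_1-w_2)J_A(w_2)=\phi(\lambda)\Big(\frac{m_2}L\big(\av{P_1^2}-L\big)-(m_1-m_2)\Big)+o(1)=\phi(\lambda)\Big(\frac{m_2\av{P_1^2}}L-m_1\Big)+o(1).
\]
Multiplying by $\omega_B'(z_1)$ and using~\eqref{derivatives}, we get
\[
(w_1-w_2)\,\omega_B'(z_1)J_A(w_2)=\phi(\lambda)\Big(m_1'm_2\,\frac{\omega_B(z_1)-\omega_B(z_2)}{m_1-m_2}-m_1\omega_B'(z_1)\Big)+o(1).
\]
Now add the mirror identity. By~\eqref{subordination}, the two increments of the subordination functions sum to $\frac{m_1-m_2}{m_1m_2}+O(\eta_0)$. With~\eqref{derivatives} we conclude that
\[
(w_1-w_2)\,m_1J(w_2)=\phi(\lambda)\Big(\frac{m_1'}{m_1}-m_1\Big(1+\frac{m_1'}{m_1^2}\Big)\Big)+o(1)=-m_1\phi(\lambda)+o(1),
\]
which is~\eqref{J_limit}.

\medskip
\noindent\textbf{Case 2: $w_1$ and $w_2$ lie in the same half-plane.}
Here $\|P_1-P_2\|=O(\eta_0)$, so $T(W,I)=T(I,W)=o(1)$ by~\eqref{T_one}. Since $P_2^{-1}=A-\omega_B(z_2)$, the relation~\eqref{relation} becomes
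\begin{equation}\label{relation_same}
m_1\,T(W,W')=\av{P_1^2W'}\,T(W,A)+o(1).
\end{equation}
The choice $W=A$, $W'=I$ gives $p(z_1)\,T(A,A)=o(1)$. On the other hand,
\[
T(A,A)=\frac{\eta_0}2\,\E\big[e(\lambda)\av{[A,G_1][A,G_2]}\big]+T(A^2,I).
\]
The last term is $o(1)$, and the first equals its mirror image because $[A,G_j]=-[\tb,G_j]$. So the mirror statement of $p(z_1)\,T(A,A)=o(1)$ is $q(z_1)\,T(A,A)=o(1)$. By~\eqref{Delta} and~\eqref{stability}, the two together imply $T(A,A)=o(1)$.

Now~\eqref{relation_same} with $W=A$ shows that $T(A,W')=o(1)$ for every $W'$. Exchanging $w_1$ and $w_2$, we get $T(W,A)=o(1)$ for every $W$, and then~\eqref{relation_same} gives $T(W,W')=o(1)$. Thus $J_A(w_2)=o(1)$ by~\eqref{J_T}, and likewise $J_B(w_2)=o(1)$.\qed

\section{Proof of Theorem~\ref{thm_local}}\label{sec_local}

We may assume that $\eta>0$ and $\|W\|\le1$. Throughout, $E\in\mathcal I$. As in~\cite{BES1}, we use the approximate subordination functions
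\[
\omega_A^c:=z-\frac{\av{GA}}{m_N},\qquad\omega_B^c:=z-\frac{\av{G\tb}}{m_N},\qquad\text{which satisfy}\qquad\omega_A^c+\omega_B^c-z=-\frac1{m_N}.
\]
Set $d_A:=\omega_A^c-\omega_A$, $d_B:=\omega_B^c-\omega_B$ and $\Lambda:=(|d_A|^2+|d_B|^2)^{1/2}$. When $\Im\omega_B^c>0$ we write $P^c:=(A-\omega_B^c)^{-1}$, and $Q^c$ denotes its mirror image.

\subsection{Deterministic estimates}
Suppose that $\Lambda\le c_0/4$. By~\eqref{stability} and~\eqref{bounds}, the imaginary parts of $\omega_A^c$, $\omega_B^c$ and $-1/m_N=-1/m+d_A+d_B$ are at least $c_0/2$. In particular $|m_N|\le2/c_0$. Taylor's formula and~\eqref{nevanlinna} give
\[
\rho_A:=F_A(\omega_B^c)+\frac1{m_N}=(p-1)d_B-d_A+O(\Lambda^2),\qquad
\rho_B:=F_B(\omega_A^c)+\frac1{m_N}=(q-1)d_A-d_B+O(\Lambda^2).
\]
The linear part has determinant $\Delta$. Hence $\Lambda\le C_0(|\rho_A|+|\rho_B|+\Lambda^2)$, with $C_0$ uniform in $\eta\in(0,\infty)$. Fix $\delta>0$ such that $3\delta\le\min\{c_0/4,1/(2C_0)\}$.

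As $\eta\to\infty$ we have $G=-z^{-1}+O(\eta^{-2})$ in norm. Together with~\eqref{nevanlinna}, this shows that both $\omega_A^c$ and $\omega_A$ equal $z-\av A+O(1/\eta)$, and similarly for $B$. We can therefore fix a constant $\eta_*\ge1$ such that
\begin{equation}\label{start}
\Lambda(E+\ii\eta_*)\le\delta\qquad\text{for all }U.
\end{equation}
From now on $\eta\le\eta_*$, and constants may depend on $\delta$ and $\eta_*$.

On $\{\Lambda\le3\delta\}$ we have $c\le|m_N|\le C$ and $|\av{GA}|\le C$. There $1/m_N$, $\omega_A^c$, $\omega_B^c$ and $P^c$ are smooth functions of $z$, $m_N$ and $\av{GA}$, bounded together with their first derivatives. Since $\rho_A=-F_A(\omega_B^c)\av{P^c-G}/m_N$, the choice of $\delta$ gives
\begin{equation}\label{Lambda_bound}
\Lambda\le C\big(|\av{P^c-G}|+|\av{Q^c-G}|\big)\qquad\text{on }\{\Lambda\le3\delta\}.
\end{equation}

\subsection{A moment estimate}
Let $\eta\ge1/N$ and $\theta:=1/(N\eta)$. Let $\chi:=\chi_0(\Lambda)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,2\delta]$ and to $0$ on $[3\delta,\infty)$. Define the scalar $r$ and the diagonal matrix $D$ by
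\[
r:=\chi\,\av{W(P^c-G)},\qquad D:=\chi\,\bar r\,|r|^2\,\frac{WP^c}{m_N},
\]
both being zero when $\Lambda>3\delta$. The definition of $\omega_B^c$ says that $\av{I-G(A-\omega_B^c)}=0$. Replacing $\tb$ by $G^{-1}-(A-\omega_B^c)$ in the bracket, we therefore find $\{G,GWP^c\}=m_N\av{W(P^c-G)}$, and so
\[
\{G,GD\}=|r|^4.
\]

We regard $r$ and $D$ as smooth functions of the real and imaginary parts $v_1,\dots,v_6$ of $\av G$, $\av{GA}$ and $\av{GW}$. We have $|\chi\,\partial_{v_l}r|\le C(1+|r|)$, and hence
\[
\|D\|\le C|r|^3,\qquad\|\partial_{v_l}D\|\le C(|r|^2+|r|^3).
\]
By~\eqref{gradient} at $z$ and at $\bar z$, and by~\eqref{CS}, on $\{\Lambda\le3\delta\}$ every matrix $Z$ satisfies
\[
|\av{GZ\nabla v_l}|\le\frac{C\|Z\|}{N\eta^2},\qquad|\av{GZ[\tb,G]}|\le\frac{C\|Z\|}\eta.
\]
Apply~\eqref{ward1} with the matrix $\be_k\be_k^*$ and the weight $\Phi=D_{kk}$, and sum over $k$. By the chain rule,
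\[
\E|r|^4=\frac2{\bb N}\sum_{l=1}^6\E\av{G(\partial_{v_l}D)\nabla v_l}-\frac\kappa N\E\av{GD[\tb,G]}\le C\theta^2\,\E|r|^2+C\theta\,\E|r|^3,
\]
where we used $\theta\le1$. H\"older's inequality now gives $\|r\|_4\le C\theta$.

We insert the case $W=I$ and its mirror image into~\eqref{Lambda_bound}. For general $W$ we use in addition that $\|P^c-P\|\le C\Lambda$ on $\{\Lambda\le3\delta\}$. Writing $Y:=\av{W(G-P)}$, we arrive at
\begin{equation}\label{moment}
\big\|(\Lambda+|Y|)\,\one(\Lambda\le2\delta)\big\|_4\le\frac C{N\eta},\qquad \frac1N\le\eta\le\eta_*.
\end{equation}

\subsection{Removing the cutoff}
We fix $E$ and view $\Lambda$ and $Y$ as functions of $\eta$. Wherever $\Lambda(s)\le2\delta$, the derivatives $\av{G^2}$ and $\av{G^2A}$ of $m_N$ and $\av{GA}$ are $O(1/s)$ by~\eqref{CS}, so $|\Lambda'(s)|\le C/s$. If $\Lambda(\eta)>2\delta$, then by~\eqref{start} the function $\Lambda$ crosses $[\delta,2\delta]$ somewhere between $\eta$ and $\eta_*$. Consequently
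\[
\one(\Lambda(\eta)>2\delta)\le C\int_\eta^{\eta_*}\one(\delta\le\Lambda(s)\le2\delta)\,\frac{\dd s}s.
\]
Taking expectations and using~\eqref{moment} with Markov's inequality, we get $\PP(\Lambda(\eta)>2\delta)\le C(N\eta)^{-4}$ for $\eta\ge1/N$. Put $C_1:=1+4/c_0$. Another application of~\eqref{moment} gives
\begin{equation}\label{tail}
\PP\big(\Lambda(\eta)>2\delta\ \text{ or }\ |Y(\eta)|>t\big)\le\frac C{(N\eta t)^4},\qquad0<\eta\le1,\quad0<t\le C_1.
\end{equation}
For $\eta<1/N$ this holds trivially.

Finally, let $t>C_1$ and put $\eta':=t\eta/C_1>\eta$. If $\eta'>1$, then $|Y(\eta)|\le1/\eta+1/c_0\le t$ surely. If $\eta'\le1$, put $z':=E+\ii\eta'$. For real $x$ we have $|x-z'|\le\frac{\eta'}\eta|x-z|$, and therefore
\[
|\av{W(G(z)-G(z'))}|\le\frac1N\sum_{i=1}^N\frac{\eta'-\eta}{|\lambda_i-z||\lambda_i-z'|}\le\frac{\eta'}\eta\Im m_N(z').
\]
On the event $\{\Lambda(\eta')\le2\delta,\ |Y(\eta')|\le1\}$ it follows that $|Y(\eta)|\le1+\frac2{c_0}+\frac2{c_0}\frac{\eta'}\eta\le t$. By~\eqref{tail}, the complement of this event has probability at most $C(N\eta')^{-4}$.

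We have shown that $\PP(|Y(\eta)|>t)\le C(N\eta t)^{-4}$ for all $t>0$ and $0<\eta\le1$. Hence
\[
\E|Y(\eta)|^2\le\int_0^\infty2t\,\min\{1,C(N\eta t)^{-4}\}\,\dd t\le\frac C{(N\eta)^2},
\]
which is~\eqref{local}.\qed

\end{document}
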